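\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Exact bounds for divisible subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a subcubic graph $H$ with $n$ vertices and $m$ edges, let $f(H,q)$ be the least $f$ such that every $K_f$-minor contains a subdivision of $H$ whose subdivision paths all have length divisible by $q$. Das, Dragani\'c and Steiner proved that $m(q-1)+n\le f(H,q)\le 7mq+8n+14q$ and suspected that the lower bound is the truth. We prove that $f(H,q)=m(q-1)+n$ for every $H$ once $q$ exceeds an absolute constant. We also show that $f(H,q)\le 3mq+8n+6q$ for all $q$.
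\end{abstract}

\section{Introduction}

A recurring question in extremal graph theory asks when a graph must contain a subdivision of a given graph with path lengths in prescribed residue classes. Thomassen~\cite{Tho} showed that large minimum degree is enough to make all the lengths divisible by a given integer. Degree conditions say nothing about sparse hosts, but Alon and Krivelevich~\cite{AK} discovered that, for subcubic graphs, a large complete minor can take their place. In this paper we determine exactly how large the minor has to be, for all but finitely many moduli.

A \emph{$K_f$-minor} is a graph whose vertex set is partitioned into $f$ non-empty connected sets, called \emph{supernodes}, any two of which are joined by an edge. A subdivision of $H$ is \emph{$q$-divisible} if each edge of $H$ is replaced by a path of length divisible by $q$. For $\Delta(H)\le 3$, let $f(H,q)$ be the least $f$ such that every $K_f$-minor contains a $q$-divisible subdivision of $H$. Alon and Krivelevich proved that this number is finite, and Das, Dragani\'c and Steiner found its order of magnitude.

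\begin{theorem}[\cite{DDS}]\label{thm:DDS}
If $H$ is a subcubic graph with $n$ vertices and $m$ edges and $q\ge2$, then
$$m(q-1)+n\le f(H,q)\le 7mq+8n+14q.$$
\end{theorem}

The lower bound holds because a $q$-divisible subdivision of $H$ has at least $m(q-1)+n$ vertices. The authors of~\cite{DDS} suspected that it is always attained. As a first step, they asked whether this is so when the host is a subdivision of $K_f$ \cite[Problem 4.1]{DDS}. Hou and Wang~\cite{HW} confirmed that special case when $q=2$ and when $H$ is a tree. For hosts that are subdivisions of $K_f$ they also proved the general bound $(2q-1)m+2n-1+4q$, and the bound $\frac{3q-1}{2}m-\frac{q-1}{2}n+\frac{q+1}{2}$ when $q$ is an odd prime and $H$ is connected. Sharp results are known for the related problem of zero-sum cycles in complete digraphs; see~\cite{MS,CGHS}. For arbitrary $K_f$-minors and general $H$, we know of no earlier improvement on Theorem~\ref{thm:DDS}.

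Our main result shows that the lower bound is exact for all large $q$, uniformly in $H$.

\begin{theorem}\label{thm:main}
There is an absolute constant $q_0$ such that, for every $q\ge q_0$ and every subcubic graph $H$ with $n$ vertices and $m$ edges,
$$f(H,q)=m(q-1)+n.$$
\end{theorem}

In particular, the problem of Das, Dragani\'c and Steiner has a positive answer for $q\ge q_0$.

We prove Theorem~\ref{thm:main} in a weighted form. Given a finite abelian group $A$, a graph $G$ is \emph{$A$-weighted} if it is equipped with a map $w:E(G)\to A$. A subdivision in $G$ is \emph{$A$-divisible} if the weights along each subdivision path sum to zero.

\begin{theorem}\label{thm:weighted}
There is an absolute constant $q_0$ such that, for every $q\ge q_0$ and every subcubic graph $H$ with $n$ vertices and $m$ edges, every $\Z_q$-weighted $K_f$-minor with $f=m(q-1)+n$ contains a $\Z_q$-divisible subdivision of $H$.
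\end{theorem}

Theorem~\ref{thm:main} follows by giving every edge weight $1$. Our $q_0$ is very large, and we do not determine $f(H,q)$ for $q<q_0$. However, our preliminary lemmas improve the upper bound for every $q$, and indeed for every group. Following~\cite{DDS}, let
$$\sigma(A)=\max_{B\le A}\frac{|\{a\in A:2a\in B\}|}{|B|},$$
and note that $\sigma(\Z_q)\le2$.

\begin{theorem}\label{thm:group}
Let $A$ be a finite abelian group and let $H$ be a subcubic graph with $n$ vertices and $m$ edges. Every $A$-weighted $K_f$-minor with $f\ge 3m|A|+4n\sigma(A)+6|A|$ contains an $A$-divisible subdivision of $H$. In particular, $f(H,q)\le 3mq+8n+6q$ for all $q\ge2$.
\end{theorem}

The corresponding bound in~\cite{DDS} is $7m|A|+4n\sigma(A)+14|A|$. From that paper we take the notions of reduced minors, connectors and restricted minors, the identity in Lemma~\ref{lem:theta}, and the descent through subgroups. Lemma~\ref{lem:cycle} adapts to minors the device of measuring weights from a fixed vertex, which is used for complete graphs and digraphs in~\cite{HW,CGHS}. The main new ingredient is a stability argument, which shows that a counterexample to Theorem~\ref{thm:weighted} must closely resemble a complete graph with constant weights.

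\medskip

\paragraph*{\textbf{Notation and Organisation.}}
We write $w(F)$ for the total weight of a subgraph $F$, and call a path \emph{zero-sum} if its weight is $0$. For $D\subseteq A$ and a positive integer $t$, we write $tD$ for the $t$-fold sumset of $D$. An interval $[a,b]$ in a cyclic group is the set of residues of the integers between $a$ and $b$. The size of a structure is the number of supernodes it involves, and structures are \emph{disjoint} if they have no supernode in common.

Section~\ref{sec:prelim} sets up the tools and proves Theorem~\ref{thm:group}. Section~\ref{sec:proof} proves Theorem~\ref{thm:weighted}, and Section~\ref{sec:conc} contains some remarks and open problems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is an $A$-weighted $K_f$-minor. After deleting edges, we may assume that each supernode induces a tree and that any two supernodes $X,Y$ are joined by exactly one edge, the \emph{link} $XY$.

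\subsection{Routes, claws and connectors}

Let $X_1,\dots,X_k$ be distinct supernodes, and let $x\in X_1$ and $y\in X_k$. The \emph{route} from $x$ to $y$ along $(X_1,\dots,X_k)$ is the unique $x$--$y$ path whose links are $X_1X_2,\dots,X_{k-1}X_k$. It is \emph{direct} if $k=2$. If no ends are specified, the route begins with its first link and finishes with its last, and we denote its weight by $w(X_1,\dots,X_k)$.

A \emph{claw} $(X;Y_1,Y_2,Y_3)$ consists of four distinct supernodes, the \emph{hub} $X$ and the \emph{legs} $Y_i$. Its \emph{centre} is the unique vertex $x\in X$ such that the three paths which start at $x$, run inside $X$ and end with the links $XY_i$ share only $x$. A fourth path from $x$ shares its first edge with at most one of these three, which gives the following.

\begin{observation}\label{obs}
Let $x$ be the centre of a claw with hub $X$, and let $Y\ne X$ be a supernode. Then the claw has two legs $Y_i,Y_j\neq Y$ such that $x$ is the centre of $(X;Y,Y_i,Y_j)$. In particular, the routes along $(Y,X,Y_i)$ and $(Y,X,Y_j)$ pass through $x$.
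\end{observation}

We always build subdivisions in the same way. Each vertex of $H$ receives the centre of a claw, with distinct hubs for distinct vertices, and each edge receives a route between the corresponding centres. The routes at a vertex leave its hub through different legs. No supernode in the interior of a route is one of these hubs or lies on another route.

Let $W$ be a set of at least four supernodes. The \emph{reduced graph} $G_W$ is obtained from the subgraph induced by $W$ by repeatedly deleting vertices of degree one and suppressing vertices of degree two, adding the two weights at each suppression. It is again a complete minor with supernodes inducing trees and with one link for each pair. Its vertices are the centres of the claws in $W$. We identify its paths and cycles with the corresponding ones in $G$, which have the same weights. A \emph{segment} is a path of $G_W$ that meets at most two supernodes, and a \emph{triangle} is a cycle that meets exactly three.

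A \emph{connector} is a family of sequences of distinct supernodes, all with the same first two terms and the same last two terms. It is an \emph{$S$-connector} if the set of weights of its sequences contains a translate of $S$. Extending a connector by fixed supernodes at either end translates this set. Likewise, the concatenation of an $S$-connector and a disjoint $S'$-connector is an $(S+S')$-connector.

A \emph{switch} is a connector of the form $\{(I,Z,Y,O),(I,Z,X,Y,O)\}$. Its \emph{value} is
$$\delta=\delta(I,Z,X,Y,O)=w(I,Z,X,Y,O)-w(I,Z,Y,O).$$
It is both a $\{0,\delta\}$-connector and a $\{0,-\delta\}$-connector, and we say that it \emph{realises} $\delta$ and $-\delta$. Let $D(W)$ consist of $0$ and all elements realised by switches in $W$.

\begin{lemma}\label{lem:cycle}
Let $C$ be a cycle with $k$ links that avoids two supernodes $I$ and $Z$. Then $w(C)$ is a sum of $k$ values $\delta(I,Z,X,Y,O)$, in each of which $X$, $Y$ and $O$ meet $C$.
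\end{lemma}

\begin{proof}
List cyclically, with repetitions, the supernodes that $C$ visits. Any three consecutive terms $X,Y,O$ are distinct, since each pair of supernodes has only one link. We have
$$\delta(I,Z,X,Y,O)=\big(w(I,Z,X,Y)-w(I,Z,Y,O)\big)+\big(w(X,Y,O)-w(X,Y)\big).$$
When we sum over all $k$ consecutive triples, the first bracket telescopes to $0$ and the second sums to $w(C)$.
\end{proof}

\begin{lemma}\label{lem:theta}
For every non-trivial segment $Q$ of $G_W$ there are cycles $C_1,C_2,C_3$ in $G_W$, with at most $4$, $4$ and $6$ links respectively, such that $2w(Q)=w(C_1)+w(C_2)-w(C_3)$.
\end{lemma}

\begin{proof}
Let $Q$ have ends $x\in X$ and $y\in Y$, where possibly $X=Y$. Since $G_W$ has minimum degree at least three, we can leave $x$ along two edges not on $Q$ and continue inside $X$ until we reach links to distinct supernodes $X_1,X_2\notin\{X,Y\}$. Define $Y_1,Y_2$ from $y$ in the same way. If $X=Y$, these four supernodes are distinct. In any case we can choose the labels so that $X_1\ne Y_2$ and $X_2\ne Y_1$.

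Joining the paths through $X_i\cup Y_i$ gives an $x$--$y$ path $R_i$, and $Q,R_1,R_2$ are internally disjoint. Take $C_1=Q\cup R_1$, $C_2=Q\cup R_2$ and $C_3=R_1\cup R_2$.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $g$ map the edges of $G_W$ to an abelian group in which every element has order at most two. If $g$ sums to zero on every triangle, then there is a map $\varphi$ from $V(G_W)$ to this group such that $g(P)=\varphi(x)+\varphi(y)$ for every $x$--$y$ path $P$.
\end{lemma}

\begin{proof}
The edges inside supernodes, together with the links at one fixed supernode, form a spanning tree whose fundamental cycles are triangles. Let $\varphi(x)$ be the sum of $g$ along the tree path from a fixed root to $x$. Then $g(xy)=\varphi(x)+\varphi(y)$ for every edge $xy$, and the claim follows.
\end{proof}

\subsection{Restricted sets of supernodes}

For a subgroup $B\le A$, we call $W$ \emph{$B$-restricted} if every cycle of $G_W$ that meets at most six supernodes has weight in $B$. By Lemma~\ref{lem:cycle}, every $W$ with $|W|\ge8$ is $\langle D(W)\rangle$-restricted.

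If $W$ is $B$-restricted, then $2w(e)\in B$ for every edge $e$ of $G_W$ by Lemma~\ref{lem:theta}. We may therefore apply Lemma~\ref{lem:potential} to $g(e)=w(e)+B$. This splits the vertices of $G_W$ into at most $\sigma(A)$ \emph{$B$-classes}, such that a path has weight in $B$ exactly when its ends are in the same $B$-class. It also shows that two paths with the same ends have the same weight modulo $B$, so $D(W)\subseteq B$.

\begin{lemma}\label{lem:assemble}
Let $W$ be $B$-restricted, with $|W|\ge4n\sigma(A)$. Suppose there are $m$ disjoint connectors outside $W$, the $i$th of which is a $B_i$-connector contained in a $B_i$-restricted set $W_i\supseteq W$, where $B\le B_i\le A$. Then $G$ contains an $A$-divisible subdivision of $H$.
\end{lemma}

\begin{proof}
Among $n\sigma(A)$ disjoint claws in $W$, some $n$ have their centres in the same $B$-class. Assign these to the vertices of $H$, and give each edge its own leg at both ends.

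The two centres belonging to the $i$th edge are joined by a path of weight in $B$, so they lie in the same $B_i$-class of $W_i$. Consider the routes between them that pass through the two chosen legs and the $i$th connector. Their weights lie in $B_i$ and cover a coset of $B_i$, so one of them is zero-sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
We maintain a subgroup $B$ and a $B$-restricted set $W$, starting with $B=A$ and the set of all supernodes. We try to build a $B$-connector in $W$, beginning with a single sequence of two supernodes and $S=\{0\}$.

Suppose we have an $S$-connector, with $S\subsetneq B$, whose last two terms are $I,Z$. If there are unused $X,Y,O\in W$ for which $\delta=\delta(I,Z,X,Y,O)$ satisfies $S+\delta\ne S$, then we extend each sequence both by $(Y,O)$ and by $(X,Y,O)$. This costs three supernodes and replaces $S$ by the larger set $S+\{0,\delta\}\subseteq B$. Hence the attempt uses fewer than $3|B|$ supernodes, and when it ends we remove them from $W$.

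If we reached $S=B$, we keep the connector. Otherwise we discard it and replace $B$ by its proper subgroup $\{b\in B:S+b=S\}$. By Lemma~\ref{lem:cycle}, the new $W$ is restricted with respect to this subgroup.

We repeat this until we have $m$ connectors. As $|B|$ is at least halved after each failed attempt, these attempts cost fewer than $6|A|$ supernodes in total. Thus at least $4n\sigma(A)$ supernodes remain, and Lemma~\ref{lem:assemble} applies.
\end{proof}

\subsection{Three auxiliary results}

The first is a weak form of a lemma of Olson~\cite{Ols}, and we include its short proof.

\begin{lemma}\label{lem:olson}
Let $D$ generate a finite abelian group $B$, with $0\in D=-D$, and let $S\subseteq B$ satisfy $0<|S|\le|B|/2$. Then $|(S+\delta)\setminus S|\ge\min\{|S|,|D|\}/14$ for some $\delta\in D$.
\end{lemma}

\begin{proof}
Let $k=\lfloor2|S|/|D|\rfloor$ and $X=(3k+1)D$. If $X\ne B$, then the Cayley graph of $D$ has a shortest path of length $3k$ starting at $0$. The translates of $D$ by every third vertex of this path are $k+1$ disjoint subsets of $X$. In either case $|X|\ge2|S|$.

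Put $\lambda(x)=|(S+x)\setminus S|$. Since $\sum_{x\in B}|(S+x)\cap S|=|S|^2$, some $x\in X$ has $\lambda(x)\ge|S|/2$. As $\lambda$ is subadditive, some $\delta\in D$ has $\lambda(\delta)\ge|S|/(6k+2)\ge\min\{|S|,|D|\}/14$.
\end{proof}

Given a partition of $V(H)$ into two parts, call an edge \emph{inner} if its ends lie in the same part.

\begin{lemma}\label{lem:cut}
Every subcubic graph with $m$ edges has a vertex partition into two parts such that there are at least $m/100$ inner edges, and these form vertex-disjoint paths with at most two edges each.
\end{lemma}

\begin{proof}
We may ignore isolated vertices. In a maximum cut the inner edges form a matching, and we are done if it has at least $m/100$ edges.

Otherwise at most $0.14m$ of the at least $2m/3$ vertices lie within distance two of an end of an inner edge. A ball of radius four has at most $46$ vertices, so among the remaining vertices we can choose at least $m/100$ at pairwise distance at least five. Move each chosen vertex to the other part, and if it has degree three, move one of its neighbours as well.

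The new inner edges are exactly those joining a moved vertex to an unmoved one, and each chosen vertex lies on at least one of them. A moved vertex has at most two unmoved neighbours. Such a neighbour lies on no old inner edge. It also has only one moved neighbour, because every triangle contains an old inner edge. The lemma follows.
\end{proof}

\begin{theorem}[Fox and Sudakov~{\cite[Theorem 1.1]{FS}}]\label{thm:FS}
Let $F$ be a bipartite graph with $k$ vertices and maximum degree $\Delta\ge1$, and let $\gamma>0$. Every graph with $N\ge32\Delta\gamma^{-\Delta}k$ vertices and at least $\gamma\binom N2$ edges contains $F$.
\end{theorem}

\section{The proof}\label{sec:proof}

We now prove Theorem~\ref{thm:weighted}. Suppose that $q$ is large, that $f=m(q-1)+n$, and that the $\Z_q$-weighted $K_f$-minor $G$ contains no $\Z_q$-divisible subdivision of $H$. Each isolated vertex of $H$ can be given a supernode of its own, so we may assume that $H$ has no isolated vertices and that $m\ge1$. Then $n\le2m$ and $m(q-1)\le f\le m(q+1)$.

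Set $\eps=10^{-5}$. Proposition~\ref{prop:structure} below provides absolute constants $M$ and $M'$. Given these, we choose a sufficiently large power of two $\ell$, then a sufficiently large even integer $L$, and finally $q_0$. Implicit constants never depend on $q$ or $H$. In particular, $O(m)=o(f)$ as $q\to\infty$.

The argument has three stages. We first show that on almost all of $G$ the weights behave like small real numbers, which we call heights. We then cover most of $G$ by homogeneous blocks, and show that nearly all of them must look like complete graphs with all weights $1$. Finally, we use these blocks to embed $H$ without wasting any supernodes.

\subsection{Heights}

\begin{proposition}\label{prop:structure}
There are absolute constants $M,M'\in\mathbb N$ for which the following holds. There exist a set $W$ of at least $(1-\eps)f$ supernodes, a subgroup $B\le\Z_q$, an integer $N\ge q/M$ and a surjective homomorphism $\chi:B\to\Z_N$ such that
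\begin{enumerate}
\item[(i)] $D(W)\subseteq\chi^{-1}([-M,M])$;
\item[(ii)] $W$ contains $m$ disjoint $\chi^{-1}([-70M,70M])$-connectors, each of size at most $M'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=400/\eps$, $\mu=\eps/(10r^2)$ and $\nu=\mu/(10r^2)$.

\smallskip
\emph{Step 1: making $D(W)$ small.}
Start with the set $W$ of all supernodes. If $|D(W)|>r^2$, put $B=\langle D(W)\rangle$. By concatenating switches, we try to build $2m$ disjoint connectors in $W$, each an $S$-connector for some $S\subseteq B$ with $|S|>|B|/2$.

As long as the set $U$ of unused supernodes of $W$ satisfies $|D(U)|>r^2$ and $\langle D(U)\rangle=B$, Lemma~\ref{lem:olson} provides a switch that increases $|S|$ by at least $\min\{|S|,r\}/14$. Each connector therefore needs at most $r+7|B|/r+1\le9|B|/r$ switches, and the whole attempt uses at most $90m|B|/r$ supernodes.

If the attempt succeeded, concatenating the connectors in pairs would give $m$ disjoint $B$-connectors, and Lemma~\ref{lem:assemble} would give a contradiction. So it fails, and we replace $W$ by $U$. Now either $|D(W)|\le r^2$, or $\langle D(W)\rangle$ is a proper subgroup of $B$ and we repeat. We thus reach $|D(W)|\le r^2$ after removing at most $180mq/r\le\eps f/2$ supernodes in total.

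\smallskip
\emph{Step 2: making every value frequent.}
Suppose some non-zero $\delta\in D(W)$ is not realised by at least $\mu f$ disjoint switches in $W$. Remove a maximal disjoint family of switches realising $\delta$, after which $\delta\notin D(W)$. This happens at most $r^2$ times and costs at most $5r^2\mu f=\eps f/2$ supernodes. Fix the resulting $W$, and put $D=D(W)$ and $B=\langle D\rangle$.

For any positive integer $t\le\nu q$, we can now greedily find $m$ disjoint $tD$-connectors in $W$, each of size at most $5r^2t$. Indeed, we take $t$ switches for each non-zero element of $D$ in each connector, and in total we use at most $5r^2tm<\mu f$ supernodes. By Lemma~\ref{lem:assemble}, it follows that $\lfloor\nu q\rfloor D\ne B$.

\smallskip
\emph{Step 3: finding $\chi$.}
By Step 2, the Cayley graph of $D$ on $B$ has a shortest path of length greater than $\nu q$. Packing disjoint balls of radius $j$ along this path gives
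$$|jD|\le(2j+1)/\nu\qquad\text{for all }j\ge1.$$
Write $D\setminus\{0\}=\{\delta_1,\dots,\delta_k\}$. One of these elements, say $\delta_1$, has order greater than $\nu q/r^2$, since otherwise $\lfloor\nu q\rfloor D=B$.

Let $j=\lceil4/\nu\rceil$ and $i\ge2$. The $(j+1)^2$ sums $a\delta_i+b\delta_1$ with $0\le a,b\le j$ lie in $(2j)D$, which has at most $(4j+1)/\nu<(j+1)^2$ elements. So two of them coincide, giving a non-trivial relation $a_i\delta_i=b_i\delta_1$ with $|a_i|,|b_i|\le j$. Here $a_i\ne0$, because $\delta_1$ has large order.

Let $\Gamma$ be the abelian group with generators $e_1,\dots,e_k$ and relations $a_ie_i=b_ie_1$ for $i\ge2$. It has rank one, so there is a surjective homomorphism $\psi:\Gamma\to\Z$ with finite kernel. Let $\pi:\Gamma\to B$ send $e_i$ to $\delta_i$, and define $N\ge1$ by $\psi(\ker\pi)=N\Z$. Then $\psi$ induces a surjective homomorphism $\chi:B\to\Z_N$, and
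$$\chi^{-1}([-u,u])=\pi\big(\psi^{-1}([-u,u])\big)\qquad\text{for all }u\ge0.$$
In particular, $N=|B|/|\ker\chi|\ge\nu q/|\ker\psi|$.

The presentation of $\Gamma$ comes from a finite list that does not depend on $q$ or $H$. We can therefore choose an absolute constant $M$ with $M\ge|\ker\psi|/\nu$ and $M\ge|\psi(e_i)|$ for all $i$. This gives $N\ge q/M$ and (i). For the same reason, there is an absolute constant $t$ such that every element of the finite set $\psi^{-1}([-70M,70M])$ is a sum of at most $t$ elements $\pm e_i$. Step 2 now gives (ii), with $M'=5r^2t$.
\end{proof}

Fix $W,B,N$ and $\chi$. We call the connectors in (ii) \emph{absorbers}. Each has a \emph{base sequence}, which can be exchanged for another of its sequences so as to change the weight by any prescribed element of $\chi^{-1}([-70M,70M])$. Since $|\ker\chi|\le q/N\le M$, the subgroup
$$T=\{a\in\Z_q:2a\in\ker\chi\}$$
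has order at most $2M$.

By Lemmas~\ref{lem:cycle} and~\ref{lem:theta}, every segment $Q$ of $G_W$ satisfies $2w(Q)\in B$ and $\chi(2w(Q))\in[-14M,14M]$. Define the \emph{height} $h(e)\in\frac12\Z$ of an edge $e$ of $G_W$ by
$$2h(e)\equiv\chi(2w(e))\pmod N,\qquad|h(e)|\le7M,$$
and extend $h$ additively to paths and cycles. Then $\chi(2w(P))\equiv2h(P)$ for every path or cycle $P$. In particular, \emph{paths of height zero have weight in $T$}. Since $N>42M$, induction on the length shows that
\begin{equation}\label{eq:segment}
|h(Q)|\le7M\quad\text{for every segment }Q.
\end{equation}

If $C$ is a triangle, then by Lemma~\ref{lem:cycle} we have $w(C)\in B$ and $\chi(w(C))\equiv u$ for an integer $u$ with $|u|\le3M$. As $C$ consists of three segments, $|2h(C)|\le42M$. Since $2h(C)\equiv2u\pmod N$ and $N>48M$, we get $h(C)=u$. In particular, \emph{triangles have integer height}.

Extend $\chi$ to a homomorphism $\Z_q\to\R/N\Z$, and consider
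$$g(e)=\big(w(e)+B,\ \chi(w(e))-h(e)\big)\in(\Z_q/B)\times(\R/N\Z).$$
We have shown that $2g=0$ and that $g$ sums to zero on triangles. Lemma~\ref{lem:potential} therefore splits the vertices of $G_W$ into at most four \emph{classes}, such that for every path $P$:
\begin{enumerate}
\item[(C1)] the ends of $P$ are in the same class if and only if $w(P)\in B$ and $\chi(w(P))\equiv h(P)\pmod N$, in which case $h(P)$ is an integer;
\item[(C2)] if $N=q$, then there are at most two classes, and $\chi(w(P))\equiv h(P)+q/2\pmod q$ whenever the ends of $P$ are in different classes.
\end{enumerate}

We imagine each link of $G_W$ as split at a midpoint into two halves of equal height. For distinct $X,Y,Z\in W$, let $p(X,Y,Z)$ be the height of the path through $Y$ from the midpoint of $XY$ to the midpoint of $YZ$. The height of a route in $G_W$ is then a sum with one term for each of its supernodes, the interior terms being values of $p$. By~\eqref{eq:segment}, every term has absolute value at most $14M$.

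\begin{lemma}\label{lem:route}
Let $x$ and $y$ be centres of claws in $W$ with hubs $X,Y$ and with legs $X',Y'$ respectively. Take an absorber and supernodes $Z_1,\dots,Z_k\in W$, all disjoint from each other and from the four distinct supernodes $X,X',Y',Y$. Let $P_j$ be the route from $x$ to $y$ along
$$X,\ X',\ \text{the base sequence},\ Z_1,\dots,Z_j,\ Y',\ Y.$$
Suppose that $x,y$ are in the same class and $\tau\in\{0,N\}$, or that they are in different classes, $N=q$ and $\tau=q/2$. If $\tau$ lies between $h(P_0)$ and $h(P_k)$, then some $P_j$ can be made zero-sum by exchanging the base sequence.
\end{lemma}

\begin{proof}
Passing from $P_j$ to $P_{j+1}$ replaces two terms of the height by three, so it changes the height by at most $70M$. Hence $|h(P_j)-\tau|\le70M$ for some $j$. By (C1) or (C2), $w(P_j)\in\chi^{-1}([-70M,70M])$, and the absorber can cancel this weight.
\end{proof}

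\subsection{Blocks}

Fix a linear order on $W$. A \emph{block} is a set of $L$ supernodes of $W$ for which there are numbers $\alpha,\beta,c$ such that, for all distinct $X,Y,Z$ in the set,
$$p(X,Y,Z)=\begin{cases}\alpha&\text{if $Y$ is the last of the three,}\\ \beta&\text{if $Y$ is the first of the three,}\\ c&\text{otherwise.}\end{cases}$$
The function $p$ takes boundedly many values. By Ramsey's theorem for triples, there is thus a constant $R$ such that any $R$ supernodes of $W$ contain a block. We put $z=(\alpha+\beta)/2$, and call $c$ and $z$ the \emph{rates} of the block.

For a claw $(X;Y_1,Y_2,Y_3)$, the height from the centre to the midpoint of $XY_1$ is
$$\tfrac12\big(p(Y_1,X,Y_2)+p(Y_1,X,Y_3)-p(Y_2,X,Y_3)\big).$$
Call a claw in a block \emph{forward} if at least two of its legs come after the hub, and \emph{backward} otherwise. The heights from the centre to the midpoints of its links are then as follows.
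\begin{equation}\label{eq:legs}
\begin{array}{l|cc}
&\text{earlier leg}&\text{later leg}\\ \hline
\text{forward claw}&c-\beta/2&\beta/2\\
\text{backward claw}&\alpha/2&c-\alpha/2
\end{array}
\end{equation}
In particular, take a forward claw and a backward claw with a later hub, each hub being a leg of the other claw. The direct route between their centres has height $z$, so $z\in\frac12\Z$. A triangle in the block has height $2z+c$, so $c\in\Z$.

If a route traverses a block in increasing order, then all but two of the block's terms equal $c$. If it uses the order first, last, second, second last, and so on, then all but two of them alternate between $\alpha$ and $\beta$. We may therefore traverse each block at either of its rates. If $Z_1,\dots,Z_k$ in Lemma~\ref{lem:route} runs through $t\ge0$ blocks at rates $\rho_1,\dots,\rho_t$, then
\begin{equation}\label{eq:rate}
\big|h(P_k)-L(\rho_1+\dots+\rho_t)\big|\le56Mt+14M(M'+4).
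\end{equation}

\begin{lemma}\label{lem:dense}
Every set $W'\subseteq W$ with $|W'|\ge\eps f$ contains a block with $z\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Call an ordered pair of disjoint claws $(X;Y_1,Y_2,Y_3)$ and $(X';Y_1',Y_2',Y_3')$ \emph{good} if the nine routes between their centres along $(X,Y_i,Y'_j,X')$ all have height zero. The weights of these routes then form a matrix $(\theta_{ij})$ with entries in $T$.

If both claws lie in a block, with $X$ and all $Y'_j$ preceding $X'$ and all $Y_i$, then each of the nine heights is $\beta/2+\alpha+\beta+\alpha/2=3z$. So any $R$ supernodes of $W'$ contain a good pair. By averaging, a proportion of at least $R^{-8}$ of the ordered $8$-tuples in $W'$ form good pairs.

Let $k=\lfloor|W'|/8\rfloor$, and choose $2k$ disjoint claws in $W'$ at random, $k$ on the left and $k$ on the right. For some outcome there are at least $R^{-8}k^2$ good left--right pairs. At least $R^{-8}(2M)^{-9}k^2$ of these have the same matrix $(\theta_{ij})$, and we regard them as the edges of a bipartite graph on the claws.

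Let $H^*$ be obtained from $H$ by replacing each edge by a path with $4|T|$ edges. It is bipartite and subcubic and has $O(m)$ vertices, while $k=\Omega(mq)$. By Theorem~\ref{thm:FS}, our graph on the claws contains $H^*$. It remains to decide which legs are used by each edge of $H^*$.

In each component, the vertices of $H$ and the middle vertices of the paths lie on the same side, by symmetry the left. At each vertex of $H$, assign different legs to the incident paths. Consider a path which has been assigned legs $i$ and $j$ at its two ends, and choose distinct indices $i'\ne i$ and $j'\ne j$. Follow the path from its first end to its middle vertex, leaving each left claw by leg $i$ and entering it by leg $i'$, and entering each right claw by leg $1$ and leaving it by leg $2$. This half has weight $|T|(\theta_{i1}+\theta_{i'2})=0$. Treat the other half in the same way, using $j$ and $j'$.

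No leg is used twice, so we obtain a $\Z_q$-divisible subdivision of $H$, a contradiction.
\end{proof}

We can now prove the stability statement. Composing $w$ with an automorphism of $\Z_q$ does not change which paths are zero-sum.

\begin{proposition}\label{prop:stability}
After composing $w$ with an automorphism of $\Z_q$, there is a family of disjoint blocks, covering all but at most $8\eps f$ supernodes of $G$, with the following property. Take two claws with distinct hubs, each contained in a block of the family. Then the direct route between their centres has weight in $[-7M,7M]$, and it has weight $1$ if the claws lie in the same block.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be a maximal family of disjoint blocks with $z\ne0$ that avoid the absorbers. By Lemma~\ref{lem:dense}, it covers all but at most $2\eps f+O(m)$ supernodes. We will only ever discard or set aside $O(m)$ of its blocks, so it will always cover at least $(1-3\eps)f$ supernodes. Note that any $4n$ blocks contain $n$ disjoint claws whose centres are in the same class. We assign one absorber to each edge of $H$.

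\smallskip
\emph{Step 1: signs.}
Suppose that at least $2m$ blocks have a positive rate and at least $2m$ have a negative rate. Give each edge of $H$ its own block of each kind. From the other blocks, choose disjoint claws for the vertices, with centres in the same class.

Consider an edge, and the route $P_0$ of Lemma~\ref{lem:route} for it. Since $L$ is large, \eqref{eq:rate} shows that one of its two blocks gives a route of positive height and the other a route of negative height. So with one of them, $0$ lies between $h(P_0)$ and $h(P_k)$, and the lemma gives a zero-sum route. This embeds $H$, a contradiction.

Hence, after discarding fewer than $2m$ blocks and replacing $\chi,h$ by $-\chi,-h$ if necessary, we may assume that every block has $z\ge1/2$ and $c\ge0$.

\smallskip
\emph{Step 2: capacity and demand.}
The \emph{capacity} of a block is $L\max\{c,z\}$. Suppose we have set aside $O(m)$ blocks, and have chosen in them claws for all vertices of $H$ and zero-sum routes for some edges, so that every other edge has an unused leg of its own at each end. Such an edge has \emph{demand} $N$ if its two centres are in the same class. We allow different classes only when $N=q$, and then the demand is $q/2$. We claim that
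\begin{equation}\label{eq:demand}
\text{total capacity of the remaining blocks}\ <\ (1+\eps)\cdot\text{total demand}.
\end{equation}
If not, give each edge of demand $\tau$ blocks until their capacity reaches $(1+\eps/2)\tau$. A block has capacity at most $14ML\le\eps\tau/2$, so there are enough blocks. Every capacity is at least $L/2$, so~\eqref{eq:rate} gives
$$h(P_0)<\tau<(1-112M/L)(1+\eps/2)\tau-O(1)\le h(P_k).$$
Lemma~\ref{lem:route} then completes the subdivision, a contradiction.

\smallskip
\emph{Step 3: flat blocks.}
Call a block \emph{flat} if $c=0$. In the first half of a flat block, choose supernodes
$$X_0<X_1<\dots<X_{k+1}<Y_1<\dots<Y_k,\qquad k=4M+1,$$
and let $x_i$ be the centre of $(X_i;X_{i-1},X_{i+1},Y_i)$. The route from $x_1$ to $x_k$ along $(X_1,\dots,X_k)$ passes through every $x_i$. By~\eqref{eq:legs}, its part from $x_1$ to $x_i$ has height zero, and hence weight in $T$.

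As $|T|\le2M$, three of these $k$ weights are equal. The three corresponding centres are joined consecutively by zero-sum routes of height zero, so they are in the same class by (C1). Their remaining legs are distinct and avoid these routes. Thus a flat block can host any path on at most three vertices, in the sense of Step 2.

Reversing the order gives a second such structure in the second half of the block, with backward claws $(X'_j;X'_{j-1},X'_{j+1},Y'_j)$. The route along $(X_i,Y_i,Y'_j,X'_j)$ between the two centres has height $\beta/2+2c+\alpha/2=z$. If $z=1/2$, then by (C1) the two structures lie in different classes.

Take the partition of $V(H)$ from Lemma~\ref{lem:cut}. Let $F$ be the spanning subgraph of $H$ formed by the inner edges.

Suppose first that $N=q$ and that at least $n$ flat blocks have $z=1/2$. Host each component of $F$ in its own such block, using one class for each part of the partition. The total demand is at most $0.99mq/2$, while the capacity is at least $(1-3\eps)f/2$. This contradicts~\eqref{eq:demand}.

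So if $N=q$, we may discard all flat blocks with $z=1/2$. If $N\ne q$, then $N\le q/2$, since $N$ divides $q$. In both cases every block now has capacity at least $LN/q$.

Suppose next that at least $4n$ flat blocks remain. Then we can host all components of $F$ in the same class. The total demand is at most $0.99mN$, while the capacity is at least $(1-3\eps)fN/q$, which again contradicts~\eqref{eq:demand}. We may therefore discard all flat blocks. Now every block has $c\ge1$, and the total capacity is at least $(1-3\eps)f$.

\smallskip
\emph{Step 4: the remaining blocks.}
Choosing claws with centres in one class gives total demand $mN$. So~\eqref{eq:demand} forces $N=q$, which means that $\chi$ is an automorphism of $\Z_q$.

Suppose that, for each of the two classes, at least $2n$ blocks contain a claw with centre in that class. Choosing the classes of the vertices according to a maximum cut of $H$ gives total demand at most $3mq/4$, contradicting~\eqref{eq:demand}. Hence, after discarding fewer than $2n$ blocks, all claws contained in blocks have their centres in one class. As $z$ is the height of a route between two such centres, every block now has integer $z\ge1$.

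If the blocks with $\max\{c,z\}\ge2$ covered at least $5\eps f$ supernodes, the total capacity would be at least $(1+2\eps)f-o(f)>(1+\eps)mq$, contradicting~\eqref{eq:demand}. So the blocks with $c=z=1$ cover all but at most $8\eps f$ supernodes, and we take these as our family.

Replace $w$ by $\chi\circ w$. By (C1), a direct route as in the statement has weight congruent to its height, and this lies in $[-7M,7M]$ by~\eqref{eq:segment}. When $c=z=1$, both rows of~\eqref{eq:legs} read $\alpha/2,\beta/2$. By Observation~\ref{obs}, we may take each of the two hubs to be a leg of the other claw. So a direct route within one block has height $\alpha/2+\beta/2=1$.
\end{proof}

\subsection{The extremal case}

From now on, \emph{block} means a member of the family in Proposition~\ref{prop:stability}. A \emph{run} is a subset of a block together with two disjoint claws in this subset, its \emph{entrance} and its \emph{exit}.

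\begin{lemma}\label{lem:run}
Let $\mathcal R$ be a run whose entrance and exit have centres $y\in Y$ and $y'\in Y'$, and let $X,X'$ be distinct supernodes outside $\mathcal R$. For every $k$ with $4\le k\le|\mathcal R|$, there is a sequence $Y=Y_1,\dots,Y_k=Y'$ in $\mathcal R$ such that the route along $(X,Y_1,\dots,Y_k,X')$ passes through $y$ and $y'$, and its part between them has weight $k-1$. Moreover, $Y_{k-1}$ is a leg of the exit, and if $k\le|\mathcal R|-2$ we can avoid the other two legs of the exit.
\end{lemma}

\begin{proof}
By Observation~\ref{obs}, choose a leg $Y_2$ of the entrance and a leg $Y_{k-1}$ of the exit so that the route passes through $y$ and $y'$. Choose the other terms arbitrarily, avoiding the other legs of the exit if required. In each $Y_i$ with $1<i<k$, the route passes through the centre of a claw in $\mathcal R$ having $Y_{i-1}$ and $Y_{i+1}$ as legs. So its part between $y$ and $y'$ splits into $k-1$ direct routes of weight $1$.
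\end{proof}

The routes below pass through a succession of runs and of single supernodes with a marked centre. Such a route splits into traversals of runs, as in Lemma~\ref{lem:run}, and direct routes between consecutive runs or marked centres, which we call \emph{joints}. The value of $k$ in each run can be varied independently without affecting the joints.

A \emph{shortcut} is a zero-sum route between the centres of two claws that uses one leg of each claw, subject to two conditions. The other four legs must be distinct and avoid the route. Together with these four legs, the route must involve at most $0.99q$ supernodes.

Choose disjoint shortcuts greedily, until we have $\lceil m/10\rceil$ of them or no more can be found. Let $s$ be their number, and let $U$ be the set of remaining supernodes. Then $|U|\ge f-0.99qs$, and if $s<m/10$ then $U$ contains no shortcut.

Cut the intersection of each block with $U$ into \emph{pieces} of size $\ell$, leaving fewer than $\ell$ supernodes over. Since $\ell/L\le\eps$, all but at most $9\eps f$ supernodes of $U$ lie in pieces.

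The next lemma will let us use even the supernodes outside the pieces without loss.

\begin{lemma}\label{lem:positive}
Suppose $s<m/10$. Let $y$ be the centre of a claw $\mathcal K$ that has hub $Y$ and is contained in a piece. Let $x$ be the centre of a claw $(X;Y,Z_1,Z_2)$ in $U$ with $X,Z_1,Z_2\notin\mathcal K$. Then the direct route from $x$ to $y$ has weight in $[1,q/50]$.
\end{lemma}

\begin{proof}
Otherwise its weight is $-j$ for an integer $j$ with $0\le j<0.98q$. We extend the route by a path of weight $j$ to obtain a shortcut in $U$, in which $Z_1$ and $Z_2$ are the unused legs at $x$.

Let $\mathcal R_1$ be the piece containing $\mathcal K$, with $X,Z_1,Z_2$ removed. If $j=0$, the route is already a shortcut, by Observation~\ref{obs} applied to $y$. If $j\in\{1,2\}$, continue from $y$ through $j$ further supernodes of $\mathcal R_1$, the first being a leg given by Observation~\ref{obs}. Stop at the centre of a claw whose legs are the previous supernode and two unused supernodes of $\mathcal R_1$. This is a shortcut.

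Now let $j\ge3$. The pieces contain at least $(1-9\eps)f-0.99qs$ supernodes. This is at least $0.99q$, since either $s=0$ or $m\ge11$. So for $t^*=\lceil0.985q/\ell\rceil$ we can choose further pieces $\mathcal R_2,\dots,\mathcal R_{t^*}$ avoiding $X,Z_1,Z_2$. Make all the $\mathcal R_i$ into runs, with $\mathcal K$ as the entrance of $\mathcal R_1$.

Continue from $y$ through $\mathcal R_1,\dots,\mathcal R_t$, using between $4$ and $\ell-5$ supernodes of each. Stop at the centre of the exit of $\mathcal R_t$, leaving two of its legs unused. The weight added in this way can be any integer in
$$I_t=[J_t+3t,\ J_t+(\ell-6)t],$$
where $J_t$ is the sum of the weights of the joints between the runs, each represented in $[-7M,7M]$. Since $\ell$ is large, consecutive intervals $I_t$ overlap. Also $\min I_1=3$ and $\max I_{t^*}\ge(\ell-6-7M)t^*\ge0.98q$. So $j\in I_t$ for some $t\le t^*$, and we obtain a shortcut of size at most $t^*\ell+3\le0.99q$, a contradiction.
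\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Each edge of $H$ meets at most four others, so $H$ has a matching with at least $m/5$ edges. Let $E_0$ be a matching with $s$ edges. We embed its edges as the $s$ shortcuts, which leaves two unused legs at each of their ends.

If $s=\lceil m/10\rceil$, let $E_1=E(H)\setminus E_0$ and $E_2=\emptyset$. Otherwise, let $E_1$ consist of the edges outside $E_0$ that meet an edge of $E_0$, and let $E_2$ consist of all remaining edges. In this second case $|E_1|\le4s$ and $|E_2|\ge m-5s>m/2$.

\smallskip
\emph{Allocating the supernodes.}
We allocate disjoint subsets of $U$ as follows.
\begin{itemize}
\item Each vertex $v$ not covered by $E_0$ receives one supernode $X_v$.
\item Each edge of $E_1$ receives $\lceil q/(\ell-4)\rceil$ pieces, made into runs. These contain at most $(1+\eps)q$ supernodes.
\item Each edge of $E_2$ receives exactly $q-1$ supernodes. These form $t$ pieces $\mathcal T_1,\dots,\mathcal T_t$ made into runs, $r$ runs $\mathcal R_1,\dots,\mathcal R_r$ of size $8$ cut from pieces, and $r$ arbitrary supernodes $S_1,\dots,S_r$. Here $t$ and $r$ satisfy
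$$t\ell+9r=q-1,\qquad q/10\le t\ell\le q/10+9\ell.$$
\end{itemize}
Such $t$ and $r$ exist because $\ell$ is coprime to $9$, and we have $r\ge q/11$.

We check that this allocation is possible. If $s=\lceil m/10\rceil$, the pieces alone suffice, because
$$(1-9\eps)f-0.99qs-\big((m-s)(1+\eps)q+n\big)\ge0.01qs-m-\eps mq-9\eps f>0.$$
If $s<m/10$, the number of supernodes we need is at most
$$(m-s)(q-1)+4s(\eps q+1)+n-2s=f-s(q-4\eps q-3)\le|U|.$$
At least $r|E_2|\ge mq/22>9\eps f+\ell$ of them are supernodes $S_i$, which need not lie in pieces. As $\ell$ is divisible by $8$, we can first choose all the runs from the pieces, and then choose the $S_i$ and the $X_v$ from the rest of $U$.

\smallskip
\emph{Choosing the branch vertices.}
Orient each edge of $E_1\cup E_2$, and order its runs. For an edge of $E_2$, the first run is $\mathcal T_1$ and the last is $\mathcal T_t$.

For each vertex $v$ not covered by $E_0$, we form a claw with hub $X_v$. An edge leaving $v$ contributes as a leg the hub of the entrance of its first run. An edge entering $v$ contributes the hub of the exit of its last run. If $v$ has degree less than three, we complete the claw with supernodes of $U$ outside these runs, which serve only to define the centre. This centre is the branch vertex for $v$.

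\smallskip
\emph{Routing the edges of $E_1$.}
Join the two branch vertices by a route through the runs of the edge. At an end covered by $E_0$, the route leaves through an unused leg of the shortcut. By varying the number of supernodes used in each run, we obtain at least $q$ consecutive weights, and one of them is $0$.

\smallskip
\emph{Routing the edges of $E_2$.}
Let the edge be oriented from $u$ to $v$. For $0\le i\le r$, consider the route between the branch vertices that passes through
$$X_u,\ \mathcal T_1,\dots,\mathcal T_{t-1},\ \mathcal R_1,S_1,\dots,\mathcal R_i,S_i,\ \mathcal T_t,\ X_v$$
and uses every supernode of these runs. In each $S_j$, mark the centre of the claw whose legs are $X_u$ and the two neighbours of $S_j$ on the route.

Lemma~\ref{lem:positive} applies to every joint of this route. For a joint between two runs, we first use Observation~\ref{obs} to make the hub of the next entrance a leg at the centre of the previous exit. So the weight of every joint is represented by an integer in $[1,q/50]$. By Proposition~\ref{prop:stability}, this integer is at most $7M$ for a joint between two runs.

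Let $\omega_i\in\Z$ be the sum of these integers and of $|\mathcal R|-1$ over all runs $\mathcal R$ on the route. Then the route has weight $\omega_i$ modulo $q$, and we have
$$\omega_0\le t\ell+7Mt+q/25<q,\qquad\omega_{i+1}\le\omega_i+4q/50+7\le\omega_i+0.09q,\qquad\omega_r\ge q.$$
The second inequality holds because passing from $i$ to $i+1$ adds one run of size $8$ and creates at most four new joints. The third holds because for $i=r$ the route has exactly $q$ links, and each contributes at least $1$.

Hence $q\le\omega_i\le1.09q$ for some $i$. By using fewer supernodes in $\mathcal T_1,\dots,\mathcal T_t$, we can decrease this sum by any integer from $0$ to $t(\ell-4)\ge0.09q$. We make it exactly $q$, which gives a zero-sum route.

\smallskip
Routes of different edges have disjoint interiors, and those at a common vertex leave its hub through different legs. We have therefore found a $\Z_q$-divisible subdivision of $H$. This contradiction completes the proof.
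\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that $f(H,q)=m(q-1)+n$ for every subcubic graph $H$ and every $q\ge q_0$. The proof needs $q$ to be large because it repeatedly treats $O(m)$ supernodes as negligible, and its use of Ramsey's theorem makes $q_0$ enormous. For the finitely many smaller moduli, Theorem~\ref{thm:group} is the best bound we have for arbitrary minors.

\begin{problem}
Does Theorem~\ref{thm:weighted} hold for every $q\ge2$? For fixed $q$, does it at least hold whenever $m$ is sufficiently large?
\end{problem}

For non-cyclic groups there is a second obstruction. Let $A[2]=\{a\in A:2a=0\}$, and label the vertices of a complete graph with elements $\varphi(v)\in A[2]$, using each element $n-1$ times. Give the edge $uv$ weight $\varphi(u)+\varphi(v)$. Every $u$--$v$ path then has this same weight. If $H$ is connected, all branch vertices of an $A$-divisible subdivision of $H$ must have the same label, so no such subdivision exists. Hence more than $(n-1)|A[2]|$ supernodes can be necessary.

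In particular, for $A=\Z_2^d$ and connected $H$ with $n\ge2$, there is no bound of the form $O(dm)$, which was asked for in the last problem of the arXiv version of~\cite{DDS}. The example is, however, consistent with the following extension of Theorem~\ref{thm:weighted}.

\begin{problem}
Let $A$ be a finite abelian group and let $H$ be a subcubic graph with $n$ vertices and $m$ edges. Does every $A$-weighted $K_f$-minor with $f=m(|A|-1)+n$ contain an $A$-divisible subdivision of $H$?
\end{problem}

\end{document}
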